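# The quantum Zeno effect in the classical limit: sharp threshold and reflection law

Claude

*Autonomous unpublished manuscript*

**Abstract.** A free particle is tested $N$ times in a fixed time interval for its presence in a smooth region. Facchi, Graffi and Ligabò showed that, at fixed $N$, the resulting Zeno effect vanishes to all orders in $\hbar$, and asked whether it is exponentially small. We keep the projections sharp and let $N$ depend on $\hbar$. For all $N\gg\hbar^{-1/2}$, the probability that a wave packet survives its collision with the boundary is given to leading order by an explicit function of one parameter. The effect disappears in the classical limit if and only if $N\hbar\to0$. For $\hbar^{-1/2}\ll N\ll\hbar^{-1}$ it has exact order $N\hbar$, so it is not exponentially small. For $N$ of order $1/\hbar$ the boundary acts as a partially absorbing, inelastic wall.

## 1. Introduction

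Consider a free particle of mass $m$ in $\mathbb R^n$, $n\ge1$, with Hamiltonian $H=-\hbar^2\Delta/2m$. Let $\Omega$ be a compact region with $C^\infty$ boundary, let $P$ be multiplication by its indicator function, and let $Q=1-P$. If the position is tested at intervals $t/N$, the probability that every test up to time $t$ finds the particle in $\Omega$ is
$$p_N(t)=\|V_N(t)\psi\|^2,\qquad V_N(t)=(Pe^{-itH/\hbar N}P)^N. \tag{1}$$
For fixed $\hbar$, Exner and Ichinose [3] proved that $V_N(t)$ converges strongly to the Dirichlet evolution in $\Omega$, along a subsequence and for almost all $t$. The resulting confinement is the quantum Zeno effect [2]; see [4] for a review.

Facchi, Graffi and Ligabò [1] took the limits in the opposite order. They smoothed $P$ on the scale $N^{-3}$ and expanded the Weyl symbol of the product in powers of $\hbar$ at fixed $N$. They proved that, at momentum $\xi$, every coefficient vanishes for large $N$ once $t>m\,\mathrm{diam}(\Omega)/|\xi|$. They then asked whether the effect is exponentially small, as tunnelling is. Their expansion has no remainder estimate uniform in $N$, so it does not determine $p_N(t)$ when both parameters vary.

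On the half-line, Echanobe, del Campo and Muga [5] and Halliwell and Yearsley [6] replaced the measurements by a complex step potential. This non-rigorous approximation predicts that reflection matters when $t/N$ falls below $\hbar/E$, where $E$ is the energy; see also [7]. Rigorous semiclassical results exist for rank-one projections [8] and for the Zeno Hamiltonian of a spectral projection [9]. We know of none on the joint limit for position measurements, which is the subject of this paper.

We take as initial state a wave packet centred at $(x_0,\xi)$, with $x_0$ in the interior of $\Omega$ and $\xi\ne0$:
$$\psi(x)=\hbar^{-n/4}a_0\Big(\frac{x-x_0}{\sqrt\hbar}\Big)e^{i\xi\cdot x/\hbar},\qquad a_0\in\mathcal S(\mathbb R^n),\quad\|a_0\|=1. \tag{2}$$
Suppose the classical trajectory first meets $\partial\Omega$ at time $T$, at a point $x_*$ with inner unit normal $\nu$. Write $\xi=\xi_\parallel-\xi_\perp\nu$ and assume transversality, $\xi_\perp>0$. The relevant parameter is
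$$\kappa=\frac{\xi_\perp^2}{2m}\,\frac{t}{N\hbar}. \tag{3}$$
For $\omega>0$ define
$$\gamma(\omega)=\exp\Big(\frac2\pi\,\mathrm{Re}\int_0^\infty e^{-i\pi/4}\,\frac{\log(1-e^{\omega(i-v^2)})}{v^2-i}\,dv\Big). \tag{4}$$
For integers $j>-\kappa/2\pi$ put
$$q_j=\sqrt{1+\frac{2\pi j}\kappa},\qquad w_j=\frac{\gamma(\kappa)\,\gamma(\kappa q_j^2)}{4\kappa^2q_j(1+q_j)^2},\qquad R(\kappa)=\sum_jw_j. \tag{5}$$

Finally, for $t>T$, let $I_t$ be the set of $q>0$ such that $x_*+s(\xi_\parallel+q\xi_\perp\nu)/m$ is interior to $\Omega$ for $0<s\le t-T$. This set is open. For small $t-T$ it contains $[\lambda,1/\lambda]$ with $\lambda=C(t-T)$. If $\xi_\parallel=0$, in particular if $n=1$, it is nonempty for every $t>T$.

We write $X\asymp X'$ when the ratio is bounded above and below by positive constants.

**Theorem 1.** *Fix $t>T$, and let $N=N(\hbar)\to\infty$ as $\hbar\to0$.*

*(i) One has $0<R(\kappa)<1$ and $R(\kappa)\asymp(1+\kappa)^{-1}$. Moreover $1-R(\kappa)\asymp\sqrt\kappa$ as $\kappa\to0$, and $4\pi\kappa R(\kappa)\to1$ as $\kappa\to\infty$.*

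*(ii) If $N\sqrt\hbar$ is bounded, then $p_N(t)=O(\hbar^{1/2-\epsilon})$ for every $\epsilon>0$.*

*(iii) If $N\sqrt\hbar\to\infty$, then for every compact $I\subset I_t$*
$$\sum_{q_j\in I}w_j-o(R(\kappa))\le p_N(t)\le R(\kappa)+o(R(\kappa)). \tag{6}$$
*In particular, with $C$ independent of $t$ and of the function $N(\hbar)$,*
$$1-C(t-T)\le\liminf_{\hbar\to0}\frac{p_N(t)}{R(\kappa)}\le\limsup_{\hbar\to0}\frac{p_N(t)}{R(\kappa)}\le1. \tag{7}$$

**Corollary 1.** *Under the same assumptions:*

*(a) If $N\hbar\to0$, then $p_N(t)\to0$. The converse holds when $t-T$ is small enough.*

*(b) If $\hbar^{-1/2}\ll N\ll\hbar^{-1}$, then*
$$\int_{I_t}\frac{dq}{(1+q)^2}-o(1)\le\frac{2\pi\xi_\perp^2t}{mN\hbar}\,p_N(t)\le1+o(1).$$

*(c) If $N\hbar\to\infty$ and $1\in I_t$, then $p_N(t)\to1$.*

Statement (i) describes the crossover from total reflection to total absorption. Statement (ii) covers the case in which only boundedly many measurements occur while the packet crosses the boundary.

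Statement (iii) is the main result. The particle is sent back with normal momentum $q_j\xi_\perp$ with probability $w_j$, and its energy then changes by $2\pi j\hbar N/t$. The law depends on neither the profile $a_0$, nor the dimension, nor the curvature of $\partial\Omega$. The lower bound in (6) counts the reflected rays that have not yet reached the boundary again.

Corollary 1(b) answers the question of [1] in the negative for the joint limit. Theorem 1(iii) also holds for the smoothed product used there (Proposition 3).

## 2. Wiener–Hopf factorization on the half-line

The factorization in this section is classical in diffraction theory. It is due to Vainshtein [10], and closely related formulas describe scattering by an array of half-planes [11]. We give a proof because we need bounds uniform in $\kappa$.

Our Fourier convention is $\hat g(k)=\int g(Y)e^{-ikY}dY$. Put $z=e^{i\kappa}$ and $k_j=\sqrt{\kappa+2\pi j}$ for $j\in\mathbb Z$, with $k_j\in[0,\infty)\cup i(0,\infty)$. The positive $k_j$ are the numbers $\sqrt\kappa\,q_j$. Let $k_*$ be the one with $k_*^2\in(-\pi,\pi]$. For $u=e^{-i\pi/4}k$ with $\mathrm{Re}\,u>0$, define
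$$G(k)=\exp\Big(\frac u\pi\int_0^\infty\frac{\log(1-ze^{-r^2})}{u^2+r^2}\,dr\Big). \tag{8}$$
The substitution $r=k_jv$ gives $|G(k_j)|^2=\gamma(k_j^2)$ for $k_j>0$.

**Lemma 1.** *$G$ extends to an entire function whose zeros are the points $-k_j$, all simple, and*
$$G(k)G(-k)=1-ze^{-ik^2}. \tag{9}$$
*The following bounds are uniform in $\kappa$.*

*(a) For $-\pi/4\le\arg k\le3\pi/4$, one has $|G(k)|\asymp|k+k_*|/(1+|k|)$ and $G(k)=1+O(1/|k|)$.*

*(b) For $\mathrm{Im}\,k\ge0$, one has $|G(k)|\le C|k+k_*|/(1+|k|)$.*

*(c) $1/G(-k)$ is bounded for $\mathrm{Im}\,k\le-1$ and, for each $c>0$, on the set where $\mathrm{dist}(k^2,\kappa+2\pi\mathbb Z)\ge c$.*

*Proof.* Let $u_*=e^{-i\pi/4}k_*$, so that $\mathrm{Re}\,u_*\ge0$, and write
$$1-ze^{-r^2}=1-e^{-(r^2+u_*^2)}=\frac{r^2+u_*^2}{r^2+1}\,M(r).$$
In the strip $|\mathrm{Im}\,r|\le1/2$ the function $M$ is even, analytic, zero-free and $1+O(r^{-2})$, uniformly for $k_*^2\in[-\pi,\pi]$. Hence $\log M=O((1+|r|)^{-2})$ there. For $\mathrm{Re}\,a\ge0$ one has $\frac u\pi\int_0^\infty\frac{\log(r^2+a^2)}{u^2+r^2}dr=\log(u+a)$. Therefore
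$$G(k)=\frac{u+u_*}{u+1}\,e^{E(u)},\qquad E(u)=\frac1{2\pi}\int_{\mathbb R}\frac{\log M(r)}{u-ir}\,dr.$$
Moving the contour to $\mathrm{Im}\,r=1/2$ shows that $E$ is analytic for $\mathrm{Re}\,u>-1/2$ and is $O((1+|u|)^{-1})$ for $\mathrm{Re}\,u\ge0$. This proves (a).

The Plemelj formula gives $E(ir)+E(-ir)=\log M(r)$, which is (9) on the line $\mathrm{Re}\,u=0$. Then (9) continues $G$ to the other half-plane and locates its zeros.

For $3\pi/4\le\arg k\le\pi$ one has $|1-ze^{-ik^2}|\le\min(2,|k^2-k_*^2|)$, so (a) and (9) give (b). They also give (c), because $|1-ze^{-ik^2}|$ is bounded below when $k^2$ stays away from $\kappa+2\pi\mathbb Z$. ∎

In particular $\gamma(\omega)\asymp\min(1,\omega)$, and $\gamma(\omega)\to1$ as $\omega\to\infty$.

The stationary scattering state on the half-line $Y\ge0$ is described by
$$\hat\phi(k)=\frac{G(k_0)}{i(k+k_0)G(-k)},\qquad \hat h(k)=(1-ze^{-ik^2})\hat\phi(k)=\frac{G(k_0)G(k)}{i(k+k_0)}. \tag{10}$$
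By Lemma 1, $\hat h$ lies in the Hardy space of the upper half-plane, so $h$ is supported in $Y\le0$. The residue of $i\hat\phi$ is $1$ at $-k_0$, and at $k_j$ it is
$$r_j=\frac{G(k_0)G(k_j)}{2ik_j(k_0+k_j)}. \tag{11}$$
Thus $w_j=q_j|r_j|^2$ for $k_j>0$. Lemma 1(a) gives $|r_j|\le C$ for all $j$. This includes the case $k_j=0$, where the residue is $-G(k_0)/(k_0G'(0))$.

*Proof of Theorem 1(i).* We have
$$w_j\asymp\frac{\min(1,k_0^2)\min(1,k_j^2)}{k_0k_j(k_0+k_j)^2},$$
and an interval $[x,x+1]$ contains $O(1+x)$ of the $k_j$. Let $0<\lambda\le1$.

If $\kappa\ge1$, the terms with $k_j<\lambda k_0$ sum to at most $Ck_0^{-3}\sum\min(k_j,1/k_j)\le C\lambda/\kappa$. Those with $k_j>k_0/\lambda$ sum to at most $Ck_0^{-1}\sum k_j^{-3}\le C\lambda/\kappa$.

If $\kappa\le1$, there is no positive $k_j<k_0$, and the terms with $k_j>k_0/\lambda$ sum to at most $Ck_0\sum k_j^{-3}\le C\lambda$.

In both cases the terms with $k_0\le k_j\le2k_0$ sum to at least $c/(1+\kappa)$. Hence $R\asymp(1+\kappa)^{-1}$ and
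$$\sum_{q_j\notin[\lambda,1/\lambda]}w_j\le C\lambda R. \tag{12}$$
Since $q_{j+1}-q_j=2\pi/(\kappa(q_j+q_{j+1}))$, Riemann sums give, for each compact interval $I\subset(0,\infty)$,
$$4\pi\kappa\sum_{q_j\in I}w_j\to\int_I\frac{dq}{(1+q)^2}\qquad(\kappa\to\infty). \tag{13}$$
Together with (12), this shows that $4\pi\kappa R\to1$.

Next integrate $\overline{\hat h(\bar k)}\,\hat\phi(k)$ around the lower half-disc of radius $\sqrt{\kappa+(2l+1)\pi}$, passing below the real poles. The integrand is analytic inside, and by Lemma 1 the arc contributes $o(1)$ as $l\to\infty$. On the real axis its real part is $|\hat h|^2/2$. Its real poles are $-k_0$ and the positive $k_j$, with residues $|\hat h(k)|^2/2ik$. Moreover $|\hat h(-k_0)|=2k_0$ and $|\hat h(k_j)|=2k_j|r_j|$. Taking real parts gives
$$1-R=\frac{\gamma(\kappa)}{4\pi k_0}\int_{\mathbb R}\frac{|G(k)|^2}{(k+k_0)^2}\,dk>0. \tag{14}$$
For $\kappa\le1$ we have $k_*=k_0$, and the integral is $\asymp1$ by Lemma 1(a),(b). Thus $1-R\asymp\sqrt\kappa$. ∎

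We shall use a smoothed scattering state. Fix $\rho\in C_c^\infty(-1,0)$ with $\rho\ge0$ and $\int\rho=1$. For $0<\delta\le\min(1,1/k_0)$ put $\mu_\delta(k)=\hat\rho(\delta k)/\hat\rho(-\delta k_0)$. Then $|\mu_\delta|\le2$ in the upper half-plane.

**Lemma 2.** *There is a bounded smooth function $\Phi$, vanishing for $Y\le-\delta$, such that $(1-ze^{i\partial_Y^2})\Phi$ is supported in $Y\le0$ and $\|\Phi\|^2_{L^2(Y<0)}\le C\sqrt\delta$. For $Y\ge-1$,*
$$\Phi=e^{-ik_0Y}+\sum_jr_j\mu_\delta(k_j)e^{ik_jY}+\Phi_0,\qquad|\partial^\alpha\Phi_0|\le C_\alpha\delta^{-\alpha-1}e^{-Y/2}. \tag{15}$$
*The sum runs over the real $k_j$ and possibly one imaginary root, namely $k_*$.*

*Proof.* Set $\Phi(Y)=\frac1{2\pi}\int_{\mathrm{Im}\,k=-1}\hat\phi\,\mu_\delta\,e^{ikY}dk$. By Lemma 1(c), $|\hat\phi|\le C/|k+k_0|$ for $\mathrm{Im}\,k\le-1$. So $\hat\phi$ is the transform of a function $\phi$ supported in $Y\ge0$, and $\|e^{-Y}\phi\|_{L^4}\le C$ by the Hausdorff–Young inequality.

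The function $\Phi$ is the convolution of $\phi$ with a kernel supported in $(-\delta,0)$ and of $L^1$ norm at most $2$. This gives its support, and $\|\Phi\|_{L^2(Y<0)}\le2\|\phi\|_{L^2(0,\delta)}\le C\delta^{1/4}$.

Choose $c\in\{1/2,1\}$ with $|ic-k_*|\ge1/4$, and move the contour to $\mathrm{Im}\,k=c$ through the segments $(\mathrm{Re}\,k)^2=\kappa+(2l+1)\pi$. By Lemma 1(c), $\hat\phi$ is bounded on these segments and on the new line, while $\mu_\delta$ decays rapidly. This yields (15). Finally, the Fourier transform of $(1-ze^{i\partial_Y^2})\Phi$ is $\mu_\delta\hat h$, which lies in the upper Hardy space. ∎

## 3. Approximating the product formula

Take $\hbar/\xi_\perp$ as unit of length and $2m\hbar/\xi_\perp^2$ as unit of time. Place the origin at $(x_*,T)$, with $\nu$ along the $x_n$ axis, and put $L=\hbar^{-1/2}$. One free step is now $U=e^{i\kappa\Delta}$. The measurement times are $s_l=s_0+l\kappa$, with $-s_0$ and $s_N$ fixed positive multiples of $L^2$. The condition $N\sqrt\hbar\to\infty$ becomes $\kappa=o(L)$.

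Up to a constant phase, the free evolution of (2) is
$$f(s,x)=L^{-n/2}e^{i(K\cdot x-|K|^2s)}\,(e^{isL^{-2}\Delta}a)\Big(\frac{x-2Ks}L\Big),\qquad K=(K',-1), \tag{16}$$
with a fixed normalized $a\in\mathcal S$. Put $u_l=(PU)^lPf(s_0)$, so that $p_N(t)=\|u_N\|^2$.

In a ball $|x|\le cL^2$, which we call the *patch*, $\Omega$ is the set where $y:=x_n-b(x')\ge0$. Here $b(x')=L^2b_1(x'/L^2)$, with $b_1\in C_c^\infty$ vanishing to second order at $0$. Thus
$$|\nabla b|\le C|x'|L^{-2},\qquad|\partial^\alpha b|\le C_\alpha L^{2-2|\alpha|}\quad(|\alpha|\ge1). \tag{17}$$

Let $\Lambda=L^\epsilon$. The exponents in expressions $\Lambda^C$ are independent of $\epsilon$. We fix $\epsilon>0$ so small that the finitely many such expressions used below are at most $L^{1/4}$.

A quantity is *negligible* if it is $O(L^{-M})$ for every $M$. A function $v$ of polynomially bounded norm is *located* in $X$ if its norm outside $X$ is negligible. It *has momenta* in $\Xi$ if $\hat v$ is located in $\Xi$. These statements are always uniform in the time parameters. For functions located in the patch, $P$ can be replaced by $\mathbf 1_{y\ge0}$.

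The basic observation is that errors committed outside $\Omega$ add in square mean.

**Lemma 3.** *For any vectors $\phi_l$, $l_-\le l\le l_+$,*
$$\|u_{l_+}-P\phi_{l_+}\|\le\|u_{l_-}-P\phi_{l_-}\|+\sum_{l>l_-}\|P(\phi_l-U\phi_{l-1})\|+\Big(\sum_{l<l_+}\|Q\phi_l\|^2\Big)^{1/2}. \tag{18}$$

*Proof.* The differences $v_l=P\phi_l-u_l$ satisfy
$$v_l=PU(v_{l-1}+Q\phi_{l-1})+P(\phi_l-U\phi_{l-1}).$$
Since $v_{l-1}\perp Q\phi_{l-1}$, the first term has norm at most $(\|v_{l-1}\|^2+\|Q\phi_{l-1}\|^2)^{1/2}$. The claim follows by induction. ∎

**Lemma 4.** *(a) Let $v$ be located in $X$ with momenta in $\Xi$, both sets lying in balls of polynomial radius. Let $L^{-1}\le d_2\le1$, $d_1d_2\ge c\sqrt\Lambda$ and $|s|\le CL^2$. Then $e^{is\Delta}v$ is located within distance $d_1+4|s|d_2$ of $X+2s\Xi$.*

*(b) Let $v(s)$ be a free solution, polynomially bounded in $H^2$, which for $s_l\le s\le s_{l'}$ is located at distance at least $2$ from $\Omega^c$. Then $(PU)^{l'-l}Pv(s_l)-v(s_{l'})$ is negligible, uniformly in $\kappa$. The same holds backwards in time.*

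*Proof.* (a) This is the standard non-stationary phase estimate. Take $\varphi=1$ on $\Xi$, supported within distance $d_2$ of $\Xi$, with $\partial^\alpha\varphi=O(d_2^{-|\alpha|})$. Consider the kernel $\int e^{i((x-\tilde x)\cdot\eta-s|\eta|^2)}\varphi(\eta)\,d\eta$, with $\tilde x\in X$ and $x$ outside the stated set. The gradient of the phase has size $D\ge d_1+2|s|d_2$. Each integration by parts gains a factor $C/(d_2D)\le C\Lambda^{-1/2}$.

(b) Let $\zeta$ be supported in $\Omega$, with bounded derivatives, and equal to $1$ at distance at least $1$ from $\Omega^c$. Duhamel's formula gives
$$\|\zeta v(s+\kappa)-U\zeta v(s)\|\le\int_s^{s+\kappa}\|[\Delta,\zeta]v\|\,d\sigma.$$
The integrand is negligible by interpolation, and the total time is $O(L^2)$. Now apply Lemma 3 to $\zeta v$. ∎

We record a consequence of (a). Suppose that
$$X\subset\{|x|\le\ell,\ \pm y\ge y_1\},\qquad\Xi\subset\{|\eta'|\le C,\ \underline q\le\pm\eta_n\le\overline q\},$$
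where $\Lambda^{-C}\le\underline q\le1\le\overline q$. Let $s\ge0$ and $\ell+s\overline q=o(\underline qL^2)$. By (17), $|\nabla b|=o(\underline q)$ along the rays. Taking $d_2=\underline q/8$ and $d_1=\sqrt\Lambda/(2\underline q)$, we find that $e^{is\Delta}v$ is located in the patch and in
$$\pm y\ge y_1+\underline q\,s-\sqrt\Lambda/\underline q. \tag{19}$$

From now on, $l_-$ is the last index with $s_l\le-\Lambda L$, and $l_+$ is the first with $s_l\ge\Lambda L$. By transversality and Lemma 4(b), $u_{l_-}-f(s_{l_-})$ is negligible.

Fix a smooth nondecreasing $\theta$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $\chi(y)=\theta(3+y/\Lambda)$. For $|s|=o(L^2)$, the function $(1-\chi)f(s)$ is located in $y\le-\Lambda$ and has momenta within $1/2$ of $K$. By (19), up to negligible terms,
$$P\big(\chi f(s+\kappa)-U\chi f(s)\big)=PU(1-\chi)f(s)=0. \tag{20}$$

*Proof of Theorem 1(ii).* Here $cL\le\kappa=o(L^2)$, so $l_+-l_-\le C\Lambda$. Apply Lemma 3 to $\phi_l=\chi f(s_l)$. The residuals are negligible by (20), and $\phi_{l_+}$ is negligible. By (16), $\|Q\phi_l\|^2\le C\Lambda/L$. Hence $p_N(t)\le\|u_{l_+}\|^2\le C\Lambda^2/L=C\hbar^{1/2-\epsilon}$. ∎

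## 4. Semiclassical analysis of the collision

Assume now that $\kappa=o(L)$. There are $O(\Lambda L/\kappa)$ steps between $l_-$ and $l_+$, all in the *window* $|s|\le2\Lambda L$. Unless stated otherwise, times lie in this window.

Let $B(s,x')=f(s,x',b(x'))$ be the boundary value of the free wave. By (16) and (17), $B(s)$ is located in $|x'|\le C\sqrt\Lambda L$ and is negligible for $|s|\ge\sqrt\Lambda L$. Each derivative of $\tilde B=e^{-i(K'\cdot x'-|K|^2s)}B$ gains a factor $O(\Lambda/L)$. Moreover,
$$L\|B(s)\|^2=\int|a(x',2s/L)|^2dx'+O(\Lambda^C/L).$$
Hence, by a Riemann sum,
$$\|B(s)\|\le CL^{-1/2},\qquad\sum_l\|B(s_l)\|^2=\frac{1+o(1)}{2\kappa}. \tag{21}$$

For a function $g$ of one variable, define $(J_sg)(x)=g(y)B(s,x')$. Then $\langle J_sg_1,J_sg\rangle=\|B(s)\|^2\langle g_1,g\rangle$. Put $A=\partial_y^2+1$ and $Z=e^{i\kappa A}$.

**Lemma 5.** *For $g\in H^2(\mathbb R)$,*
$$\|(i\partial_s+\Delta)J_sg-J_sAg\|\le C\Lambda L^{-3/2}\|g\|_{H^2}, \tag{22}$$
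$$\|e^{i\sigma\Delta}J_sg-J_{s+\sigma}e^{i\sigma A}g\|\le C|\sigma|\Lambda L^{-3/2}\|g\|_{H^2}. \tag{23}$$

*Proof.* The difference in (22) equals
$$g\,(i\partial_s+\Delta'-1)B+\big(|\nabla b|^2g''-\Delta b\,g'\big)B-2g'\,\nabla b\cdot\nabla'B.$$
Since $|K|^2=|K'|^2+1$, the first term contains only derivatives of $\tilde B$. The other terms are bounded by (17). Duhamel's formula applied to $\sigma\mapsto J_{s+\sigma}e^{i\sigma A}g$ gives (23). ∎

Call $g$ *outgoing* if $\hat g$ is supported in $[\Lambda^{-C},\Lambda^C]$ and $|\partial^\alpha\hat g|\le C_\alpha\Lambda^{C(\alpha+1)}$. Such a $g$ is located in $|y|\le\Lambda^{C+1}$. The Fourier transform of $J_sg$ in $x_n$ is $\hat g(q)e^{-iqb}B$. Therefore $J_sg$ has momenta in $\{|\eta'-K'|\le\Lambda^C/L\}\times\mathrm{supp}\,\hat g$. Define the free solution
$$W_g(s)=\sum_{l_-\le l<l_+}e^{i(s-s_l)\Delta}J_{s_l}g.$$

**Lemma 6.** *Let $g$ and $g_1$ be outgoing.*

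*(a) If $\kappa\ge\Lambda^{-8}$, then*
$$\langle W_{g_1},W_g\rangle=(1+o(1))\sum_j\frac{\overline{\hat g_1(q_j)}\,\hat g(q_j)}{4\kappa^2q_j}+o(R). \tag{24}$$

*(b) Suppose $\mathrm{supp}\,\hat g$ lies in a fixed compact subset of $I_t$. Then, for $\sigma$ in the window and $s_{l_+}\le s\le s_N$, the function $e^{i(s-\sigma)\Delta}J_\sigma g$ is located at distance at least $2$ from $\Omega^c$.*

*Proof.* (a) Expand the scalar product into the terms $\langle J_{s_l}g_1,U^{l-l'}J_{s_{l'}}g\rangle$. By (19), those with $|s_l-s_{l'}|\ge\Lambda^C$ are negligible. By non-stationary phase, so is the sum of $|\langle g_1,Z^rg\rangle|$ over integers $r$ with $|r|\kappa\ge\Lambda^C$.

At most $\Lambda^CL/\kappa$ pairs remain. By (23), each of them equals $\|B(s_l)\|^2\langle g_1,Z^{l-l'}g\rangle+O(\Lambda^CL^{-2})$. The total error is $O(\Lambda^C/(\kappa L))=o(R)$. The ends of the window do not matter, since $B$ is negligible there. Now use (21) and the Poisson summation formula
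$$\sum_{r\in\mathbb Z}\langle g_1,Z^rg\rangle=\frac1{2\pi}\sum_r\int\overline{\hat g_1}\,\hat g\,e^{ir\kappa(1-q^2)}dq=\sum_j\frac{\overline{\hat g_1(q_j)}\,\hat g(q_j)}{2\kappa q_j}.$$

(b) By transversality and compactness, the points $2s(K',q)$, with $q\in\mathrm{supp}\,\hat g$ and $0\le s\le s_N$, have distance at least $cs$ from $\Omega^c$. We may assume $|\sigma|\le\sqrt\Lambda L$, and $J_\sigma g$ is located in $|x|\le C\sqrt\Lambda L$. Since $s\ge\Lambda L$, the claim follows from Lemma 4(a) with $d_1=\Lambda$ and $d_2$ a small constant. ∎

We now construct a boundary layer $\beta$ and an outgoing source $g$. Let $e_0=\mathbf 1_{y<0}\,\chi e^{-iy}$.

**Proposition 1.** *Let $\Lambda^{-8}\le\kappa=o(L)$. There exist an outgoing $g$ and a function $\beta$, located in $|y|\le L$ and with momenta in $|q|\le\Lambda^C$, such that:*

*(a) $e^{i\sigma\Delta}J_sg$ is located in $\Omega$ for $\kappa\le\sigma\le4\Lambda L$;*

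*(b) $\|\mathbf 1_{y<0}(e_0+\beta)\|^2=o(\kappa R)$;*

*(c) $\sum_l\|P(J_{s_l}\beta-UJ_{s_{l-1}}(\beta-g))\|=o(\sqrt R)$;*

*(d) $\sum_j\big|\,|\hat g(q_j)|^2/(4\kappa^2q_j)-w_j\big|=o(R)$.*

*Proof.* **The case $\kappa\ge\Lambda^8$.** Set $\hat\beta=-\mu\hat e_0$, where
$$\mu(q)=\exp\big(-(-iq/\Lambda^2)^{1/2}-(-i\Lambda^2q)^{-1/2}\big).$$
This multiplier is analytic and bounded by $1$ in the upper half-plane, so $\beta$ is supported in $y\le0$.

Integration by parts gives $|\hat e_0|\le2\min(\Lambda,|q+1|^{-1})$. For $q\ge0$ it also shows that $(q+1)\hat e_0-i$ is negligible. Since
$$|1-\mu|^2\le C\min\big(1,\Lambda^{-2}(|q|+|q|^{-1})\big),$$
we obtain $\|e_0+\beta\|^2=O(1/\Lambda)$. This is (b).

The function $\hat\beta$ is smooth, its derivatives are $O(\Lambda^{2\alpha+1})$, and it is negligible outside $\Lambda^{-3}\le|q|\le\Lambda^3$. So $\beta=g+g_-$ up to a negligible term, where $g$ is outgoing with momenta in $[\Lambda^{-3}/2,2\Lambda^3]$, and $g_-$ has momenta in the opposite interval. Both are located in $|y|\le\Lambda^4$.

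Because $\kappa\Lambda^{-3}\ge\Lambda^5$, estimate (19) shows that after one step $J_sg$ is inside $\Omega$ and $J_sg_-$ is outside. This proves (a), and shows that every term in (c) is negligible.

On the support of $\hat g$ we have $\kappa q^2\to\infty$, so the factors $\gamma$ in (5) tend to $1$. Thus $|\hat g(q_j)|^2/(4\kappa^2q_j)$ is at most $2w_j$, and it equals $(1+o(1))w_j$ for $q_j$ in compact subsets of $(0,\infty)$. Now (12) gives (d).

**The case $\Lambda^{-8}\le\kappa\le\Lambda^8$.** Take $\Phi$ from Lemma 2 with $\delta=\Lambda^{-20}$, and regard it as a function of $y=\sqrt\kappa\,Y$. Then $(1-Z)\Phi$ vanishes for $y>0$. Write the reflected waves in (15) as $c_je^{iq_jy}$, where $c_j=r_j\mu_\delta(k_j)$ and $q_j=k_j/\sqrt\kappa$.

Call $j$ *regular* if $q_j\in[\Lambda^{-14},\Lambda^{25}]$. The terms with $q_j>\Lambda^{25}$ have negligible amplitudes, even after multiplication by powers of $q_j$ and summation. At most one other term occurs, with $q_*=k_*/\sqrt\kappa$ either imaginary or in $[0,\Lambda^{-14})$. For this exceptional term put $D_j=D_*=L\Lambda^{-14}$. For all the others put $D_j=D=\Lambda^{35}$. Define
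$$\beta=\Phi-\chi e^{-iy}-\sum_jc_j\,\theta(y/D_j)e^{iq_jy},\qquad\tilde g=\sum_{j\ \mathrm{regular}}c_j(Z^{-1}-1)\,\theta(y/D)e^{iq_jy}.$$

By (15), $\beta$ is located in $|y|\le L$ and $\|\partial^\alpha\beta\|\le C_\alpha\Lambda^{C(\alpha+1)}\sqrt{D_*}$. This gives the bound on its momenta. Only the exceptional term can contribute more than $\Lambda^C$ to its $H^2$ norm, and hence $\|\beta\|_{H^2}\le C\sqrt{D_*}$. Property (b) holds because
$$\|\mathbf 1_{y<0}(e_0+\beta)\|^2=\|\mathbf 1_{y<0}\Phi\|^2\le C\sqrt\kappa\,\Lambda^{-10}=o(\min(1,\kappa)).$$

Note that $Z=e^{i\kappa(\partial_y^2+q_j^2)}$ for every $j$. Hence
$$\hat{\tilde g}(q)=\sum_{j\ \mathrm{regular}}c_j\,\frac{e^{i\kappa(q^2-q_j^2)}-1}{i(q-q_j)}\;\widehat{\theta'}\big(D(q-q_j)\big).$$
Cutting this off smoothly to $[\Lambda^{-14}/2,2\Lambda^{25}]$ changes it negligibly and gives an outgoing $g$. For regular $j$ we have $\hat g(q_j)=2\kappa q_jc_j$, and $\hat g$ vanishes at the other positive $q_j$. Since $q_j|c_j|^2=w_j|\mu_\delta(k_j)|^2$, property (d) follows from (12).

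By Duhamel's formula, each term of $\tilde g$ is an integral of free evolutions of $[\partial_y^2,\theta(y/D)]e^{iq_jy}$ over times of length at most $\kappa$. By Lemma 4(a), $g$ is therefore located in $D/2\le y\le3D$, and (19) gives (a). The same argument shows that $(1-Z)\chi e^{-iy}$ is negligible in $y\ge0$.

Consequently, in $y\ge0$ and up to negligible terms, $(1-Z)\beta+Zg$ consists of the exceptional term alone. Using $|1-e^{ix}|\le|x|$, we bound it by
$$C\kappa\,\big\|[\partial_y^2,\theta(y/D_*)]e^{iq_*y}\big\|\le C\kappa\big(|q_*|D_*^{-1/2}+D_*^{-3/2}\big)e^{-D_*\mathrm{Im}\,q_*}\le C\kappa\Lambda^{-7}L^{-1/2}.$$
By (21) and (23), each term in (c) is then at most
$$C\kappa\Lambda^{-7}L^{-1}+C\kappa\Lambda L^{-3/2}\sqrt{D_*}\le C\kappa\Lambda^{-6}L^{-1}.$$
The sum over the window is $O(\Lambda^{-5})$. This is $o(\sqrt R)$, since $R\ge c\Lambda^{-8}$. ∎

*Proof of (6) for $\kappa\ge\Lambda^{-8}$.* Apply Lemma 3 to
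$$\phi_l=\chi f(s_l)+J_{s_l}\beta+\sum_{l_-\le l'<l}U^{l-l'}J_{s_{l'}}g. \tag{25}$$
Up to negligible terms, $\phi_{l_-}=f(s_{l_-})$ and $\phi_{l_+}=W_g(s_{l_+})$. By (20) and (c), the residuals sum to $o(\sqrt R)$.

Formula (16) gives $\|Q\chi f(s)-J_se_0\|\le C\Lambda^{3/2}L^{-3/2}$. With (a), (b) and (21), it follows that $\sum_l\|Q\phi_l\|^2=o(R)$. Therefore
$$\|u_{l_+}-W_g(s_{l_+})\|=o(\sqrt R). \tag{26}$$
By (24) and (d), $\|W_g\|^2=R+o(R)$. Since $\|u_N\|\le\|u_{l_+}\|$, the upper bound follows.

For the lower bound, choose $\varphi\in C_c^\infty(I_t)$ with $0\le\varphi\le1$ and $\varphi=1$ on $I$. Put $\hat g_1=\varphi\hat g$ and $S=\sum_j\varphi(q_j)w_j$. By Lemma 6(b) and the backward form of Lemma 4(b), the products $\langle W_{g_1}(s_N),u_N\rangle$ and $\langle W_{g_1}(s_{l_+}),u_{l_+}\rangle$ differ negligibly. Then (24), (26) and (d) give
$$\langle W_{g_1}(s_N),u_N\rangle=S+o(R),\qquad\|W_{g_1}\|^2\le S+o(R).$$
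The Cauchy–Schwarz inequality yields $p_N(t)\ge S-o(R)$. ∎

It remains to treat $\kappa\le\Lambda^{-8}$, where the number of steps may exceed every power of $L$. Here $R\to1$, so the upper bound in (6) is trivial. Also $q_j\to\infty$ for $j\ge1$, so the lower bound is trivial unless $1\in I_t$. The next proposition therefore completes the proof of (6).

**Proposition 2.** *If $\kappa\le\Lambda^{-8}$ and $1\in I_t$, then $p_N(t)\to1$.*

*Proof.* Put
$$\beta=-\chi(y)\big(1-\theta(y/\Lambda)\big)e^{iy},\qquad g=iA\big(\theta(y/\Lambda)e^{iy}\big),\qquad W(s)=\int_{s_{l_-}}^se^{i(s-\sigma)\Delta}J_\sigma g\,d\sigma.$$
The function $g$ is supported in $[\Lambda,2\Lambda]$, and differs negligibly from an outgoing function with momenta in $|q-1|\le\Lambda^{-1/2}$. By (19), $W(s)$ is located in $y\ge\Lambda/2$.

Let $\zeta_0$ be a cutoff on the scale $L^2$, supported in the patch and equal to $1$ on the concentric ball of half the radius. Define
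$$\Psi(s)=\zeta_0\,\big(\chi f(s)+J_s\beta+\theta(y)W(s)\big).$$
This function vanishes exactly on $\partial\Omega$. Since $A\beta+ig=0$ for $y\ge-\Lambda$, estimate (22) shows that $F=(i\partial_s+\Delta)\Psi$ satisfies
$$\int\|\mathbf 1_{y\ge-1}F\|\,ds\le C\Lambda^{5/2}L^{-1/2}\to0. \tag{27}$$
Green's formula then gives $\|P\Psi(s_{l_+})\|\to1$, that is, $\|W(s_{l_+})\|\to1$.

Let $d=\kappa^{2/5}$, $\theta_d=\theta(3+y/d)$ and $\phi_l=\theta_d\Psi(s_l)$. Because $\Psi$ vanishes at $y=0$, we have $\|Q\phi_l\|^2\le Cd^3/L$. Hence
$$\sum_l\|Q\phi_l\|^2\le C\Lambda\kappa^{1/5}\to0.$$

By Duhamel's formula, the residuals in (18) are time integrals of $Pe^{i\sigma\Delta}(\theta_dF+v)$, where $0\le\sigma\le\kappa$ and $v=[\Delta,\theta_d]\Psi$. The first part is controlled by (27). The function $v$ is supported outside $\Omega$, so $P$ annihilates every Taylor polynomial in $\sigma$ of $e^{i\sigma\Delta}v$. Thus, for every $M$,
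$$\|Pe^{i\sigma\Delta}v\|\le\kappa^M\|\Delta^Mv\|\le C_M\kappa^Md^{-2M-2}=C_M\kappa^{(M-4)/5},$$
which is negligible.

Lemma 3 now gives $u_{l_+}=W(s_{l_+})+o(1)$. By Lemmas 6(b) and 4(b), this wave evolves freely until time $s_N$. ∎

Any sequence $\hbar\to0$ splits into subsequences lying in the ranges just treated, so (6) holds in general. Inequality (7) follows from (6) and (12) with $\lambda=C(t-T)$. This proves statement (iii) of Theorem 1. Corollary 1 follows from Theorem 1, (13) and (12); the last gives $w_0\to1$ as $\kappa\to0$.

Finally we return to the smoothed measurements of [1].

**Proposition 3.** *Let $P'$ be the indicator function of the $N^{-3}$-neighbourhood of $\Omega$. Theorem 1(iii) remains true if $P$ in (1) is replaced by any multiplication operator $P_N$ with $P\le P_N\le P'$.*

*Proof.* Lemma 4(b) is unchanged, since $P_N\zeta=\zeta$. The proof of Lemma 3 applies with $P'$ in place of $P$ and with residuals $P'\phi_l-P_NU\phi_{l-1}$. These exceed the earlier residuals by at most the norms of $\phi_l$ and $U\phi_{l-1}$ on the added layer. In our units the layer has width $O(\kappa^3L^{-4})$.

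The outgoing terms have negligible traces on the surfaces $y=\mathrm{const}$ in this layer. The other terms have traces of norm $O(\Lambda^C)$, by their $H^1$ bounds. For $\kappa\ge\Lambda^8$ the traces are $O(\Lambda^CL^{-1/2})$, by (16), (19) and (21).

Summing over the window gives an additional error $O(\Lambda^C\kappa^{1/2}L^{-1})$ for $\kappa\le\Lambda^8$, and $O(\Lambda^C\kappa^{1/2}L^{-3/2})$ for $\kappa\ge\Lambda^8$. Both are $o(\sqrt R)$. ∎

## 5. Concluding remarks

The Zeno effect does have a classical limit, provided the measurements are spaced by a time of order $\hbar/E$ or less. This proves the time scale predicted in [5, 6], in every dimension and for curved boundaries. The complex step potential does not give the correct rate, however. A step of height proportional to $\hbar N/t$ reflects with probability of order $\kappa^{-2}$ for large $\kappa$. That is the order of the elastic term $w_0$, while the inelastic terms dominate and sum to $1/(4\pi\kappa)$ at leading order.

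The analogy with tunnelling suggested in [1] is valid for sparse measurements. Let $a_0$ be Gaussian, let $N$ be large, and suppose $T$ lies at distance at least $c/N$ from the measurement times. If $l$ is the first measurement after $T$, then
$$\sqrt{p_N(t)}\le\sum_{l'<l}\|Qf(s_{l'})\|+\|Pf(s_l)\|\le CNe^{-c'/(\hbar N^2)}.$$
This is exponentially small at fixed $N$. It also shows that the exponent $1/2$ in the hypothesis of Theorem 1(iii) cannot be lowered.

We have not treated grazing incidence or external potentials. Nor have we followed the reflected waves through later collisions, where different branches may interfere. Doing so would close the gap between the two bounds in (6) when $t-T$ is not small.
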